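\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathbb{A}}
\newcommand\Ab{\overline{\mathbb{A}}}
\newcommand\id{\mathrm{id}}

\title{On invariant sets of refraction billiards without twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the refraction billiard of De Blasi and Terracini, in which an interface separates a Keplerian region from a harmonic one. They found orbits of prescribed rotation number when the interface is a small $C^k$ deformation of a circle, $k>5$. We prove that smallness in $C^1$ is enough, although the twist condition is then lost. We also show that no smallness is needed at high energy $\E$: every star-shaped $C^1$ interface carries compact invariant sets of all rotation numbers outside an arc of length $O(\E^{-1/2})$, and every smooth one carries invariant curves. The main tool is a localized Aubry--Mather theorem for area-preserving homeomorphisms. Its proof also shows that, for any homeomorphism of the closed annulus isotopic to the identity, the rotation number of any point is realized by a compact invariant set.
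\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

This paper concerns a planar model for a particle in a galaxy with a harmonic core and a central Black Hole, which comes from \cite{DEK} and was developed by De Blasi and Terracini in \cite{DT1,DT}. Given a domain $D\ni 0$, the particle moves at zero energy, $z''=\nabla V(z)$ and $\frac12|z'|^2=V(z)$, in the potential
\begin{equation*}
V(z)=\begin{cases}
V_I(|z|)=\E+h+\dfrac{\mu}{|z|}&\text{if }z\in D,\\[2mm]
V_E(|z|)=\E-\dfrac{\omega^2}{2}|z|^2&\text{if }z\notin D,
\end{cases}
\end{equation*}
and is refracted on $\partial D$ by Snell's law. As in \cite[\S4]{DT}, we assume $h,\mu,\omega>0$ and $\E>\omega^2$. Our domains are \emph{star-shaped}, by which we mean that $\partial D$ is the curve
\begin{equation*}
\gamma(\xi)=R(\xi)e^{i\xi},\qquad \xi\in\T=\R/2\pi\Z,\qquad R\in C^1(\T),\quad R>0.
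\end{equation*}

An outer arc followed by an inner one defines the first return map $\F:(\xi_0,I_0)\mapsto(\xi_1,I_1)$, where $I$ is the action conjugate to $\xi$. In general $\F$ is only partially defined, since an inner arc may meet $\partial D$ too obliquely to be refracted. On the unit circle, $R\equiv1$, it is the shift $(\xi,I)\mapsto(\xi+\bar\theta(I),I)$ for $|I|<I_c=\sqrt{\E-\omega^2/2}$. By \cite[Theorem 1.1]{DT}, rewritten with the principal argument, $\bar\theta=f+g$ with
\begin{equation}\label{eq:fg}
\begin{aligned}
f(I)&=\arg\Big(\E-2I^2+2iI\sqrt{I_c^2-I^2}\Big),\\
g(I)&=-2\arg\Big(\mu-2I^2+2iI\sqrt{\E+h+\mu-I^2}\Big).
\end{aligned}
\end{equation}

Three results are proved in \cite{DT}. First, $\bar\theta$ has at most ten critical points. Second, Diophantine circles with $\bar\theta'\ne0$ survive small $C^k$ deformations of the interface, $k>5$. Third, for such deformations every rotation number in an interval with Diophantine ends and free of critical values is attained by an orbit, and by two periodic orbits if it is commensurable with $2\pi$. The third result rests on the second: two KAM curves bound an invariant annulus, on which $\F$ is a twist map and the theory of \cite{ALD,Ma} applies. Our aim is to obtain these orbits with neither invariant curves nor twist, and then to leave the neighbourhood of the circle.

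We begin with the exact count of the critical points.

\begin{thm}[Circular domains]\label{thm:circle}
Let $q_0=\dfrac{\mu I_c}{2\E\sqrt{\E+h+\mu}}$. If $q_0>1$, then $\bar\theta'>0$ on $(-I_c,I_c)$. If $q_0=1$, then $\bar\theta'>0$ except at $I=0$, where it vanishes. If $q_0<1$, then $\bar\theta$ has exactly two critical points $\pm I_*$, and both are nondegenerate.
\end{thm}

For other domains we use the notion of Aubry--Mather set adopted in \cite{CT} for maps without twist, adding uniformity of the limit.

\begin{defn}\label{def:AM}
An \emph{Aubry--Mather set} of rotation number $\rho$ is a nonempty compact invariant set on which the lifted angles satisfy $(\xi_n-\xi_0)/n\to\rho$ uniformly. For coprime $m$ and $n\geq1$, an \emph{$(m,n)$-orbit} is one with $(\xi_{k+n},I_{k+n})=(\xi_k+2\pi m,I_k)$. We say that $\rho$ is \emph{realized} in a region if the region contains an Aubry--Mather set of rotation number $\rho$ and, in the case $\rho=2\pi m/n$, two distinct $(m,n)$-orbits.
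\end{defn}

\begin{thm}[Aubry--Mather sets for $C^1$ perturbations]\label{thm:C1}
Let $\mathcal J\subset(-I_c,I_c)$ be a compact set containing no local extremum point of $\bar\theta$, and let $\delta>0$. There is $\bar\epsilon>0$ such that, if $\|R-1\|_{C^1}<\bar\epsilon$, then for every $\bar I\in\mathcal J$ the number $\bar\theta(\bar I)$ is realized by $\F$ in the strip $|I-\bar I|<\delta$. If $\mathcal J$ contains no critical point, one can take $\bar\epsilon=c\,\delta^2$ for all small $\delta$, with $c>0$ independent of $\delta$.

In particular, given a compact interval in the interior of the range of $\bar\theta$, all its points are realized as soon as $\|R-1\|_{C^1}$ is small enough.
\end{thm}

This extends \cite[Theorem 1.3]{DT} from $C^k$, $k>5$, to $C^1$, which is the regularity needed to write Snell's law with a continuous normal. The interval may now contain critical values. Multiplicity is kept as well: a number with $k$ preimages in $\mathcal J$ is realized in $k$ disjoint strips. The map $\F$ is in general only continuous here, and even for analytic $R$ the twist condition can fail however small $\|R-1\|_{C^1}$ is (Remark \ref{rem:notwist}).

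In the next two results $h,\mu,\omega$ are fixed, and $D$ need not be convex or close to a disk.

\begin{thm}[Aubry--Mather sets for arbitrary domains]\label{thm:high}
For every positive $R\in C^1(\T)$ there are $\E_0,C>0$ such that, if $\E\geq\E_0$, then $\F$ realizes every $\rho$ with $|\rho|\le\pi-C/\sqrt\E$.
\end{thm}

\begin{thm}[Invariant curves for arbitrary domains]\label{thm:KAM}
For every positive $R\in C^\infty(\T)$ there are $\E_0,c>0$ such that, if $\E\geq\E_0$, then $\F$ has uncountably many disjoint, homotopically nontrivial, invariant closed curves of class $C^1$, on each of which it is conjugate to an irrational rotation. Two of them bound an invariant annulus. Every trajectory containing an inner arc which comes from a pericenter in $\{|z|<\min R\}$, with angular momentum at most $c\sqrt\E$ in modulus, lies in this annulus, and so is defined for all times.
\end{thm}

Theorems \ref{thm:C1} and \ref{thm:high} are two cases of one criterion with explicit constants, Theorem \ref{thm:criterion}. We do not claim that the Aubry--Mather sets lie on Lipschitz graphs, as they do for twist maps, nor that the curves of Theorem \ref{thm:KAM} generate regular caustics.

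\subsection{Analogies and differences with earlier results}

After \cite{DT}, work on this model turned to chaos. Barutello, De Blasi and Terracini \cite{BDT} constructed a symbolic dynamics when the jump $h$ is large and $R$ has two strict local extrema which are not antipodal; other shapes were explored numerically in \cite{BCD}. That regime differs from ours, where $\E$ grows and $h$ is fixed. For reflective billiards with one or two centers, rigidity results are proved in \cite{BBDT,BT}, and \cite{BT} also obtains invariant curves near a suitably convex boundary. To our knowledge, the theorems of \cite{DT} have remained the best available on invariant curves and prescribed rotation numbers in the refractive case.

The classical variational theory does not apply directly, because the outer and inner arcs twist in opposite directions: $f'>0>g'$. Results without twist do exist for homeomorphisms of an \emph{invariant} closed annulus. Handel \cite{Ha1} proved that the rotation number of any point is realized by a compact invariant set, except possibly for a discrete set of values. The exceptions were removed for area-preserving diffeomorphisms by Le Calvez, and for area-preserving homeomorphisms by Conejeros and Tal \cite{CT}. In Theorems \ref{thm:C1} and \ref{thm:high} no invariant annulus is available. One can extend $\F$ artificially, but must then show that the orbits found avoid the artificial region. For twist maps such a localization comes from ordering or from minimality \cite{Ka,BK}.

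We obtain it from the topologically monotone periodic orbits of Boyland \cite{Bo}. The new step is Lemma \ref{lem:chord}, which combines Hopf's theorem on the chords of a plane continuum \cite{Ho} with the straightening of arcs to hyperbolic geodesics, a device familiar from Handel's work \cite{Ha2}. The lemma confines monotone orbits to a thin strip. It also controls their limits, so that Katok's approximation by periodic orbits \cite{Ka} can be carried out without twist; this part is modelled on the returning disks of Franks \cite{Fr1}. Area plays no role in it, and we get the following by-product.

\begin{thm}[Homeomorphisms of the annulus]\label{thm:annulus}
Let $G$ be a homeomorphism of $\T\times[0,1]$ isotopic to the identity, with a fixed lift. If some point has rotation number $\rho$, then $G$ has an Aubry--Mather set of rotation number $\rho$.
\end{thm}

Thus Handel's exceptional set is always empty. The realization problem without area preservation is recorded as open in the introduction of \cite{CT}.

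\section{Preliminaries and notation}\label{sec:prel}

\subsection{Maps of the cylinder}
We put $\A=\T\times\R$, and regard $\Ab=\T\times[-\infty,+\infty]$ as a closed annulus. All homeomorphisms $G$ of $\A$ or $\Ab$ preserve the orientation and each end. They come with a lift $\tilde G(x,y)=(X,Y)$, which commutes with $T(x,y)=(x+2\pi,y)$. We call $X-x$ the \emph{displacement}, and its integral is the rotation number of an invariant probability measure. Definition \ref{def:AM} applies to $G$. By the usual argument with empirical measures, a nonempty compact invariant set is an Aubry--Mather set of rotation number $\rho$ if and only if all its ergodic measures have rotation number $\rho$.

\begin{defn}
We denote by $\mathcal G$ the group of area-preserving homeomorphisms of $\A$ such that, for $\pm y$ large,
\[
\tilde G(x,y)=(x+\theta_\pm,\ y+u_\pm(x)),
\]
where $\theta_\pm$ are constants and $u_\pm\in C(\T)$ have zero mean. These maps extend to $\Ab$, rotating the boundary circles by $\theta_\pm$.
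\end{defn}

\begin{rem}\label{rem:intersection}
Every $G\in\mathcal G$ has the \emph{intersection property}: each homotopically nontrivial simple closed curve $\Gamma\subset\A$ meets $G(\Gamma)$. Indeed, let $\Gamma_0$ be a very low horizontal circle. The area between $\Gamma_0$ and $\Gamma$ equals the area between $G(\Gamma_0)$ and $G(\Gamma)$. As $u_-$ has zero mean, this is also the area between $\Gamma_0$ and $G(\Gamma)$, so $\Gamma$ and $G(\Gamma)$ cannot be disjoint. The same proof works on the finite covers of $\A$.
\end{rem}

\begin{defn}[\cite{Bo}]
An $(m,n)$-orbit $O\subset\A$ of a homeomorphism $G$ of $\Ab$ is \emph{monotone} if there is a homeomorphism $\Phi$ of $\Ab$ such that $\Phi(O)=\{(2\pi j/n,0):j\in\Z\}$ and $\Phi G\Phi^{-1}$ is isotopic, relative to $\Phi(O)$, to the rigid rotation by $2\pi m/n$. The isotopy may move boundary points.
\end{defn}

\subsection{Known results}
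We shall use the following theorems.

\begin{thm}\label{thm:known}
Let $G$ be a homeomorphism of the closed annulus, isotopic to the identity.
\begin{itemize}
\item[(i)] \emph{(Birkhoff--Ker\'ekj\'art\'o \cite{Ke,Gu})} If a lift of $G$ moves the two boundary lines in opposite directions and $G$ has the intersection property, then $G$ has a fixed point.
\item[(ii)] \emph{(Boyland \cite{Bo})} If $G$ has an $(m,n)$-orbit, and $2\pi m/n$ is not the rotation number of a boundary circle, then $G$ has a monotone $(m,n)$-orbit.
\item[(iii)] \emph{(Franks \cite{Fr2})} If a chain transitive compact invariant set contains points with rotation numbers $\rho_1<2\pi m/n<\rho_2$, then $G$ has an $(m,n)$-orbit.
\end{itemize}
\end{thm}

For $n=1$ statement (ii) is immediate, as every interior fixed point is monotone.

\begin{thm}[Slaminka \cite{Sl}]\label{thm:slaminka}
Let $z$ be an isolated fixed point of index $0$ of an orientation- and area-preserving homeomorphism of an orientable surface, and let $B$ be an open neighbourhood of $z$ containing no other fixed point. There is an area-preserving homeomorphism which agrees with the given one outside $B$ and has no fixed point in $B$.
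\end{thm}

\begin{thm}[Hopf \cite{Ho}]\label{thm:hopf}
Let $Z\subset\R^2$ be compact and connected. The set of $s>0$ such that $Z\cap(Z+(s,0))=\emptyset$ is closed under addition.
\end{thm}

\begin{thm}[Moser's small twist theorem \cite{Mo}]\label{thm:moser}
Let $\alpha\in C^\infty([a,b])$ with $\alpha'\neq0$, and let $\sigma>0$. There are $l\in\mathbb N$ and $\delta_0>0$ such that the following holds for every $t\in(0,1]$. Suppose that the map
\[
(\vartheta,J)\mapsto\big(\vartheta+t\alpha(J)+t\,u(\vartheta,J),\ J+t\,v(\vartheta,J)\big),\qquad(\vartheta,J)\in\T\times[a,b],
\]
has the intersection property and $\|u\|_{C^l}+\|v\|_{C^l}<\delta_0$. Let $\beta\in\alpha([a,b])$ be at distance more than $\sigma$ from $\alpha(a)$ and $\alpha(b)$, and satisfy
\begin{equation}\label{eq:dioph}
|nt\beta-2\pi m|\geq t\sigma n^{-3/2}\qquad\text{for all }n\geq1,\ m\in\Z.
\end{equation}
Then the map has an invariant $C^1$ graph over $\T$, on which it is conjugate to the rotation by $t\beta$.
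\end{thm}

\subsection{Snell's law}
We normalize the momentum as $p=z'/\sqrt2$, so that $|p|^2=V$. The angular momentum $L=z\wedge p$ is constant on each arc, and the radial component of $p$ is $\pm P_j(r,L)$, where
\[
P_j(r,L)=\sqrt{V_j(r)-L^2/r^2},\qquad j=E,I.
\]
At a point $\gamma(\xi)$ the action is $I=p\cdot\gamma'(\xi)$. Snell's law says that the two arcs meeting there cross $\partial D$ in the same sense and have the same $I$. As in \cite{DT}, an inner arc with $L=0$ bounces back at the origin. The lifted increment $\xi_1-\xi_0$ is the polar angle swept by the two arcs, minus $2\pi$ times the sign of the inner angular momentum. This choice is continuous across collisions.

\section{First return map}\label{sec:map}

In this section we factor $\F$ into six explicit maps and extend each of them to an element of $\mathcal G$. Only one derivative of $R$ is used. Let $r_-=\min\{1,\min R\}$ and $r_+=\max\{1,\max R\}$.

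\begin{defn}\label{def:level}
A number $\Lambda>0$ is a \emph{transversality level} if $r^2V_E(r)>\Lambda^2$ on $[r_-,r_+]$ and
\[
M\|R'\|_\infty\le\frac12,\qquad\text{where}\quad M=\max_{r\in[r_-,r_+]}\frac{\Lambda}{r^2P_E(r,\Lambda)}.
\]
In this case $\Lambda<I_c$, and we set
\begin{equation}\label{eq:kappanu}
\begin{aligned}
\kappa&=2\|R'\|_\infty\max_{r\in[r_-,r_+]}(P_I-P_E)(r,\Lambda),\\
\nu&=4M\|R-1\|_\infty+\kappa\max_{[-\Lambda,\Lambda]}|f'|.
\end{aligned}
\end{equation}
\end{defn}

Fix a transversality level and put $W_j(r,L)=\int_1^rP_j(s,L)\,ds$. Since $P_I>P_E$, for $r\in[r_-,r_+]$ and $|L|\le\Lambda$ we have
\begin{equation}\label{eq:PL}
|\partial_LP_j|=\frac{|L|}{r^2P_j}\le M,\qquad|\partial_LW_j|\le M|r-1|.
\end{equation}

\subsection{Crossing the interface}
A harmonic ellipse or Keplerian hyperbola with $|L|\le\Lambda$ has $P_j>0$ in the shell $r_-\le r\le r_+$. Hence it crosses the shell along \emph{branches} on which $r$ is strictly monotone, either outgoing (sign $+$) or incoming (sign $-$). We label a branch by $(\phi,L)$, where $\phi$ is its polar angle at $r=1$.

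\begin{lemma}\label{lem:cross}
Each branch meets $\partial D$ exactly once. It does so transversally, outwards if it is outgoing and inwards if it is incoming. The coordinates $(\xi,I)$ of the crossing are determined by
\begin{equation}\label{eq:cross}
\phi=\xi\pm\partial_LW_j(R(\xi),L),\qquad I=L\pm R'(\xi)P_j(R(\xi),L).
\end{equation}
\end{lemma}

\begin{proof}
Along the branch $d\xi/dr=\pm L/(r^2P_j)$, so $\xi(r)=\phi\mp\partial_LW_j(r,L)$. The function $r-R(\xi(r))$ is nonpositive at $r_-$ and nonnegative at $r_+$. By \eqref{eq:PL}, its derivative is at least $1-M\|R'\|_\infty\ge1/2$. This proves the assertions about the crossing and the first formula. The second follows from $p=(\pm P_j+iL/R)e^{i\xi}$ and $\gamma'=(R'+iR)e^{i\xi}$.
\end{proof}

After the outgoing branch $(\phi,L)$, an ellipse stays in $r>r_+$ until it returns along the incoming branch $(\phi+f(L),L)$. After the incoming branch $(\phi,L)$, a hyperbola stays in $r<r_-$ until it leaves along the outgoing branch $(\phi+g(L),L)$. Here $f$ and $g$ are the outer and inner shifts \eqref{eq:fg} of the unit circle. In particular, the interface is met only on the branches.

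\subsection{Extension to the cylinder}
A \emph{truncation} is a smooth function $\lambda:\R\to[-\Lambda,\Lambda]$ with $0\le\lambda'\le1$, constant near $+\infty$ and near $-\infty$. Given one, put $w_j(\xi,L)=W_j(R(\xi),\lambda(L))$ and define $\Psi_j^\pm:(\xi,I)\mapsto(\phi,L)$ by
\begin{equation}\label{eq:Psi}
\phi=\xi\pm\partial_Lw_j(\xi,L),\qquad I=L\pm\partial_\xi w_j(\xi,L).
\end{equation}
On an open interval where $\lambda(L)=L$, these are the equations \eqref{eq:cross}.

\begin{lemma}\label{lem:Psi}
Equations \eqref{eq:Psi} define maps $\Psi_j^\pm\in\mathcal G$, with displacement at most $M\|R-1\|_\infty$ in modulus.
\end{lemma}

\begin{proof}
Let $w=\pm w_j$. Both mixed derivatives of $w$ exist and equal the continuous function $w_{\xi L}=\pm R'\,\partial_LP_j\,\lambda'$, and $|w_{\xi L}|\le1/2$. Consider
\[
\Pi_1(\xi,L)=(\xi,L+w_\xi),\qquad\Pi_2(\xi,L)=(\xi+w_L,L).
\]
Each of these continuous maps fixes one variable and is $C^1$ in the other, with derivative $1+w_{\xi L}\geq1/2$. So both are homeomorphisms of $\A$. By Fubini's theorem, both send a Borel set $B$ to a set of area $\int_B(1+w_{\xi L})$. Hence $\Psi_j^\pm=\Pi_2\Pi_1^{-1}$ preserves area. For large $|L|$ the function $w$ depends on $\xi$ only, and $\Psi_j^\pm(\xi,I)=(\xi,I-w'(\xi))$. The bound follows from \eqref{eq:PL}.
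\end{proof}

For a function $u$, write $S_u(\phi,L)=(\phi+u(\lambda(L)),L)$. We define
\begin{equation}\label{eq:G}
Q^\pm=\Psi_E^\pm\circ(\Psi_I^\pm)^{-1},\qquad G=(Q^-)^{-1}\circ S_f\circ Q^+\circ S_g\in\mathcal G.
\end{equation}
From right to left, the factors of $G$ represent an inner arc, the refraction outwards, an outer arc and the refraction inwards.

\begin{prop}\label{prop:G}
The maps $Q^\pm$ change $L$ by at most $\kappa$. If $\tilde G(\phi_0,L_0)=(\phi_1,L_1)$, then
\begin{equation}\label{eq:Gest}
|L_1-L_0|\le2\kappa,\qquad|\phi_1-\phi_0-\bar\theta(\lambda(L_0))|\le\nu.
\end{equation}
Moreover, suppose that $\lambda$ is the identity near $[a-\kappa,b+\kappa]$. Then the homeomorphism $(\Psi_I^+)^{-1}\circ S_g$ sends the orbits of $G$ contained in $\T\times[a,b]$ to orbits of $\F$, preserving rotation numbers.
\end{prop}

\begin{proof}
If $Q^\pm(\phi_I,L_I)=(\phi_E,L_E)$, then at some $\xi$
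\[
L_E-L_I=\pm R'\big(P_I(R,\lambda(L_I))-P_E(R,\lambda(L_E))\big).
\]
The difference $P_I-P_E=(V_I-V_E)/(P_I+P_E)$ increases with $|L|$. With \eqref{eq:PL}, this gives $|L_E-L_I|\le\frac\kappa2+\frac12|L_E-L_I|$, that is, $|L_E-L_I|\le\kappa$. The first estimate in \eqref{eq:Gest} follows.

By Lemma \ref{lem:Psi}, $\phi_1-\phi_0$ differs by at most $4M\|R-1\|_\infty$ from $g(\lambda(L_0))+f(\lambda(L'))$, where the outer momentum $L'$ satisfies $|L'-L_0|\le\kappa$. This gives the second estimate.

Finally, along an orbit in $\T\times[a,b]$ all inner and outer momenta lie in $[a-\kappa,b+\kappa]$, where the truncation has no effect. By Lemma \ref{lem:cross}, consecutive arcs cross $\partial D$ at the same point, in the same sense and with the same action. So they form a trajectory, and $(\Psi_I^+)^{-1}S_g$ gives its outward crossings. This map has bounded displacement, so it preserves rotation numbers and the uniformity of the limits defining them.
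\end{proof}

\section{The circular domain: changes of twist}\label{sec:circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
For $a>0$ and $I^2<v$,
\[
\frac{d}{dI}\arg\Big(a-2I^2+2iI\sqrt{v-I^2}\Big)=\frac1{\sqrt{v-I^2}}\left(1+\frac{a(2v-a)}{a^2+4(v-a)I^2}\right).
\]
With $x=I^2$ and $H=\E+h$, formulae \eqref{eq:fg} therefore give
\begin{align*}
f'(I)&=\frac1{\sqrt{I_c^2-x}}\left(1+\frac{\E(\E-\omega^2)}{\E^2-2\omega^2x}\right),\\
-g'(I)&=\frac2{\sqrt{H+\mu-x}}\left(1+\frac{\mu(2H+\mu)}{\mu^2+4Hx}\right).
\end{align*}
On $[0,I_c^2)$ we have $\E^2-2\omega^2x>(\E-\omega^2)^2$. So the first bracket is positive and increasing in $x$, while the second is positive and decreasing. Also, $(H+\mu-x)/(I_c^2-x)$ has positive derivative because $H+\mu>I_c^2$. Hence the ratio $q(x)=f'/|g'|$ satisfies $q'>0$, and $q\to\infty$ as $x\to I_c^2$. From $f'(0)=2I_c/\E$ and $g'(0)=-4\sqrt{H+\mu}/\mu$ we get $q(0)=q_0$. All the assertions now follow from $\bar\theta'(I)=|g'(I)|\,(q(I^2)-1)$.
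\end{proof}

\section{Invariant sets without twist}\label{sec:top}

This section does not involve the billiard. Its main result is the following.

\begin{thm}[Localized Aubry--Mather theorem]\label{thm:local}
Let $G\in\mathcal G$, $\rho\in\R$, $\eta>0$, $d\geq0$ and $a<b$. Suppose that $|Y-y|\le d$ everywhere. Suppose also that $X-x\le\rho-\eta$ on one of the half-cylinders $\{y\le a\}$, $\{y\geq b\}$, and $X-x\ge\rho+\eta$ on the other. Then $G$ realizes $\rho$ in
\begin{equation}\label{eq:strip}
\T\times\left[a-\frac{4\pi d}{\eta},\ b+\frac{4\pi d}{\eta}\right].
\end{equation}
\end{thm}

\subsection{Chords of monotone orbits}
Let $O$ be a monotone $(m,n)$-orbit of a homeomorphism $G$ of $\Ab$, and let $\tilde O\subset\R^2$ be its full preimage. To a map $A=T^k\tilde G^j$, with $j,k\in\Z$, we associate the number
\[
\tau_O(A)=2\pi k+2\pi jm/n.
\]

\begin{lemma}\label{lem:chord}
Let $A_1,\dots,A_N$ be maps of this form, not necessarily distinct, with $\tau_O(A_i)\geq0$. Let $U\subset\R^2$ be a connected open set containing a point $z\in\tilde O$ and the point $A_1\cdots A_N(z)$. Then $A_i(U)\cap U\ne\emptyset$ for some $i$.
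\end{lemma}

\begin{proof}
The statement is invariant under conjugacy. So we may assume that $\tilde O=\frac{2\pi}n\Z\times\{0\}$ and that $G$ is isotopic, relative to $O$, to the rotation by $2\pi m/n$. The isotopy lifts to one from $\tilde G$ to a horizontal translation, whose length is $2\pi m/n$ because $\tilde G^n=T^m$ on $\tilde O$. Thus each $A_i$ is isotopic, relative to $\tilde O$, to the translation by $(\tau_i,0)$, where $\tau_i=\tau_O(A_i)$. If some $\tau_i$ is zero, then $A_i(z)=z$ and we are done. Assume that all $\tau_i$ are positive and, by contradiction, that $A_i(U)\cap U=\emptyset$ for all $i$.

Give $\Sigma=\mathbb C\setminus\tilde O$ its complete Poincar\'e metric. The points of $\tilde O$ are cusps, and the translations by $(\tau_i,0)$ are isometries. Let $\zeta$ be a path which joins two distinct points of $\tilde O$ and otherwise lies in $\Sigma$. Each lift of its interior to the hyperbolic disk converges, at its two ends, to two distinct parabolic fixed points. Let $\zeta^*$ be the projection of the geodesic joining these fixed points, together with the endpoints of $\zeta$. It is a compact connected subset of the plane, with two properties.
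\begin{itemize}
\item[(a)] The set $\zeta^*$ does not change when $\zeta$ is moved by an isotopy relative to $\tilde O$. Indeed, during the isotopy each end of a lift stays in the same horoball.
\item[(b)] If $\zeta_1,\zeta_2$ are disjoint, endpoints included, then so are $\zeta_1^*,\zeta_2^*$. Otherwise two of the lifted geodesics would meet. Their four ideal endpoints lie over distinct cusps, so they are distinct and interlaced. The lifts of $\zeta_1,\zeta_2$ with these endpoints would then meet.
\end{itemize}

Since $\tilde O$ is discrete, there is such a path $\zeta\subset U$ from $z$ to $A_1\cdots A_N(z)=z+(\sum_i\tau_i,0)$. By (a), $(A_i\zeta)^*=\zeta^*+(\tau_i,0)$. By (b), this set is disjoint from $\zeta^*$. Theorem \ref{thm:hopf} implies that $\zeta^*$ is disjoint from $\zeta^*+(\sum_i\tau_i,0)$. But both sets contain the final point of $\zeta$.
\end{proof}

The first consequence will localize monotone orbits.

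\begin{prop}\label{prop:segment}
Let $O$ be a monotone orbit of rotation number $\rho'$, let $z\in\tilde O$, and let $Z$ be the horizontal segment from $z$ to $Tz$. For every $N\geq1$ there is a point of $Z$ whose displacement under $\tilde G^N$ differs from $N\rho'$ by at most $4\pi$.
\end{prop}

\begin{proof}
Let $j=\lfloor N\rho'/2\pi\rfloor$, $A_1=T^{-j}\tilde G^N$ and $A_2=T^{j+1}\tilde G^{-N}$. Then $\tau_O(A_1),\tau_O(A_2)\ge0$ and $A_1A_2=T$. Apply Lemma \ref{lem:chord} to arbitrarily small neighbourhoods of $Z$. By compactness, $\tilde G^N(Z)$ meets $T^jZ\cup T^{j+1}Z$. So some point of $Z$ has displacement in $[2\pi(j-1),2\pi(j+2)]\subset[N\rho'-4\pi,N\rho'+4\pi]$.
\end{proof}

The second one controls their limits.

\begin{prop}\label{prop:limit}
Let $O_i$ be monotone orbits with rotation numbers $\rho_i\to\rho$, converging in the Hausdorff metric to a compact set $\mathcal K\subset\A$. Then $\mathcal K$ is an Aubry--Mather set of rotation number $\rho$.
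\end{prop}

\begin{proof}
The set $\mathcal K$ is invariant. Suppose that it carries an ergodic measure of rotation number $\rho'\neq\rho$, and choose $2\pi k/N$, with $N\geq1$, strictly between $\rho$ and $\rho'$. By the theorems of Birkhoff and Poincar\'e, some point of $\mathcal K$ has rotation number $\rho'$ and is recurrent under $G^N$. Let $z$ be a lift of this point, and put $A=T^{-k}\tilde G^N$. Since $\rho'\ne2\pi k/N$, we have $Az\ne z$. So there is an open disk $U\ni z$ with
\begin{equation}\label{eq:free}
A(U)\cap U=\emptyset,\qquad T(U)\cap U=\emptyset.
\end{equation}

Suppose that $\rho'<\rho$. The abscissa of $A^pz$ tends to $-\infty$ as $p\to\infty$, so by recurrence there are $p,q\geq1$ with $T^qA^pz\in U$. For large $i$ we have $\tau_{O_i}(A)=N\rho_i-2\pi k>0$, and by continuity there is $z_i\in\tilde O_i\cap U$ with $T^qA^pz_i\in U$. Lemma \ref{lem:chord}, applied to $q$ copies of $T$ and $p$ copies of $A$, contradicts \eqref{eq:free}.

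If $\rho'>\rho$, we find in the same way $p,q\geq1$ and, for large $i$, a point $z_i\in\tilde O_i\cap U$ with $z_i'=T^{-q}A^pz_i\in U$. Now $\tau_{O_i}(A^{-1})>0$ and $z_i=T^q(A^{-1})^pz_i'$. Again Lemma \ref{lem:chord} contradicts \eqref{eq:free}.
\end{proof}

\subsection{Two monotone orbits}
The second orbit below is obtained by removing a fixed point of index zero, as in Slaminka's proof of the Poincar\'e--Birkhoff theorem \cite{Sl}. We count monotone orbits only.

\begin{prop}\label{prop:two}
If $G\in\mathcal G$ and $2\pi m/n$ lies strictly between $\theta_-$ and $\theta_+$, then $G$ has at least two monotone $(m,n)$-orbits.
\end{prop}

\begin{proof}
\emph{Existence.} The map $A=T^{-m}\tilde G^n$ moves the boundary lines in opposite directions. Take an integer $N$ such that $2\pi N$ exceeds the modulus of its displacement. By Remark \ref{rem:intersection} and Theorem \ref{thm:known}(i), the map induced by $A$ on the $N$-fold cover of $\Ab$ has a fixed point. By the choice of $N$, it lifts to a fixed point of $A$. Theorem \ref{thm:known}(ii) now gives a monotone $(m,n)$-orbit.

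\emph{The total index is zero.} Let $G_1(x,y)=(x+\vartheta(y),y+1)$, where $\vartheta$ is continuous and $\vartheta(\pm\infty)=\theta_\pm$. The lifts of $G$ and $G_1$ agree on both boundary lines. Hence there is an isotopy $G_s$ from $G_0=G$ to $G_1$ which is constant on the boundary. Let $\mathcal P$ be the set of pairs $(s,z)$ such that $z$ lies on an $(m,n)$-orbit of $G_s$. It is a compact subset of $[0,1]\times\A$, and it is open in $\{(s,z):G_s^nz=z\}$. All these orbits have exactly $n$ points, since $m$ and $n$ are coprime.

Monotonicity is a locally constant property on $\mathcal P$. Indeed, if $(s_i,z_i)\to(s,z)$ in $\mathcal P$, there are homeomorphisms $\Phi_i\to\id$ sending $G_s^kz$ to $G_{s_i}^kz_i$ for all $k$. The maps $\Phi_i^{-1}G_{s_i}\Phi_i$ converge to $G_s$ and agree with it on the orbit of $z$. The group of homeomorphisms of a compact surface fixing finitely many interior points is locally path connected (see \cite{EK}). So for large $i$ these maps are isotopic to $G_s$ relative to that orbit.

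Let $\mathcal M_s$ be the union of the monotone $(m,n)$-orbits of $G_s$. We have shown that $\bigcup_s\{s\}\times\mathcal M_s$ is compact and open in $\{(s,z):G_s^nz=z\}$. By homotopy invariance, the fixed point index of $G_s^n$ at $\mathcal M_s$ is independent of $s$. It is zero because $\mathcal M_1=\emptyset$.

\emph{The second orbit.} Suppose that $\mathcal M_0$ is a single orbit $O$. Its points are then isolated fixed points of $G^n$. They have the same index, since $G$ commutes with $G^n$, and so this index is zero. Take an open disk $B$ around one of them, containing no other fixed point of $G^n$ and disjoint from $G^k(B)$ for $0<k<n$. Theorem \ref{thm:slaminka} gives an area-preserving homeomorphism $\chi$, equal to the identity outside $B$, such that $G^n\chi$ has no fixed point in $B$.

The map $G'=G\chi$ belongs to $\mathcal G$, has the same $\theta_\pm$ as $G$, and satisfies $(G')^n=G^n\chi$ on $B$. By the first step it has a monotone $(m,n)$-orbit $O'$, which must avoid $B$. So $O'$ is an $(m,n)$-orbit of $G$ different from $O$. By Alexander's trick, $\chi$ is isotopic to the identity relative to the complement of $B$. Hence $O'$ is monotone for $G$ too, a contradiction.
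\end{proof}

\subsection{Proofs of Theorems \ref{thm:local} and \ref{thm:annulus}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $N=\lfloor4\pi/\eta\rfloor+1$, so that $\eta>4\pi/N$ and $(N-1)d\le4\pi d/\eta$. Take any $\rho'\in2\pi\mathbb Q$ with $|\rho'-\rho|<\eta-4\pi/N$. It lies strictly between $\theta_-$ and $\theta_+$, so Proposition \ref{prop:two} gives two monotone orbits of rotation number $\rho'$.

Suppose that one of them has a point outside \eqref{eq:strip}, and let $Z$ be the segment of Proposition \ref{prop:segment} at a lift of this point. Then $Z,\tilde G(Z),\dots,\tilde G^{N-1}(Z)$ all lie over the same half-cylinder $\{y\le a\}$ or $\{y\geq b\}$. So the displacement under $\tilde G^N$ of every point of $Z$ differs from $N\rho$ by at least $N\eta$, and hence from $N\rho'$ by more than $4\pi$. This contradicts Proposition \ref{prop:segment}. Both orbits therefore lie in \eqref{eq:strip}.

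If $\rho\in2\pi\mathbb Q$, take $\rho'=\rho$. Otherwise let $\rho'\to\rho$, extract a sequence of these orbits converging in the Hausdorff metric, and apply Proposition \ref{prop:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
The $\omega$-limit set of the given point is chain transitive and carries an invariant measure of rotation number $\rho$. If all its ergodic measures have rotation number $\rho$, it is the required set. Otherwise it carries ergodic measures, and so contains points, with rotation numbers $\rho_1<\rho_2$ such that $\rho\in[\rho_1,\rho_2]$. By Theorem \ref{thm:known}(iii), there are periodic orbits whose rotation numbers tend to $\rho$ and differ from those of the two boundary circles.

Extend $G$ to $\Ab$ by letting it act on each circle $y>1$ as on $y=1$, and on each circle $y<0$ as on $y=0$. Theorem \ref{thm:known}(ii) gives monotone orbits with the above rotation numbers, and they must lie in $\T\times[0,1]$. Proposition \ref{prop:limit} applies to a convergent subsequence.
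\end{proof}

\section{Perturbations of the circle}\label{sec:pert}

\subsection{An explicit criterion}
The following statement holds for any star-shaped domain. Its hypotheses involve only $\bar\theta$ and the constants \eqref{eq:kappanu}.

\begin{thm}\label{thm:criterion}
Let $\Lambda$ be a transversality level, $\rho\in\R$ and $\eta>0$. Let $[a_1,a_2]$ and $[b_1,b_2]$, with $a_2<b_1$, be subintervals of $[-\Lambda,\Lambda]$, each of length greater than
\[
\ell=\kappa\left(1+\frac{8\pi}\eta\right).
\]
Suppose that $\bar\theta\le\rho-\eta-\nu$ on one of them and $\bar\theta\geq\rho+\eta+\nu$ on the other. Then $\F$ realizes $\rho$, by trajectories all of whose arcs have angular momentum in $(a_1,b_2)$.
\end{thm}

\begin{proof}
Choose a truncation $\lambda$ with values in $[a_1,b_2]$ which is the identity near $[a_2-\ell,b_1+\ell]$. Then $\lambda(L)\in[a_1,a_2]$ for $L\le a_2$, and $\lambda(L)\in[b_1,b_2]$ for $L\geq b_1$. By \eqref{eq:Gest}, the map \eqref{eq:G} satisfies the hypotheses of Theorem \ref{thm:local} with $a=a_2$, $b=b_1$ and $d=2\kappa$. So it realizes $\rho$ in $\T\times[a_2-\ell+\kappa,\,b_1+\ell-\kappa]$. The last part of Proposition \ref{prop:G} transfers these orbits to $\F$.
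\end{proof}

\subsection{Perturbations of class $C^1$}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
By Theorem \ref{thm:circle}, $\bar\theta$ has finitely many critical points. Fix $\delta_1>0$ and $\Lambda<I_c$ such that the closed $\delta_1$-neighbourhood of $\mathcal J$ lies in $[-\Lambda,\Lambda]$ and contains no critical point outside $\mathcal J$. We may assume $\delta\le\delta_1$. For $\bar I\in\mathcal J$, the function $\bar\theta$ is strictly monotone on $[\bar I-\delta,\bar I+\delta]$. By compactness,
\[
\eta=\frac12\min_{\bar I\in\mathcal J}\ \min_\pm\big|\bar\theta(\bar I\pm\delta/4)-\bar\theta(\bar I)\big|>0.
\]

Let $\epsilon=\|R-1\|_{C^1}$. For $\epsilon$ below a threshold independent of $\delta$, the number $\Lambda$ is a transversality level and $\kappa,\nu\le C_0\epsilon$, with $C_0$ independent of $R$ and $\delta$. Assume in addition that
\begin{equation}\label{eq:small}
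C_0\epsilon\le\eta,\qquad C_0\epsilon\left(1+\frac{8\pi}\eta\right)<\frac\delta4,\qquad\epsilon\sqrt\E<\frac\delta2.
\end{equation}
Then Theorem \ref{thm:criterion} applies to $\rho=\bar\theta(\bar I)$ and the intervals $[\bar I-\delta/2,\bar I-\delta/4]$ and $[\bar I+\delta/4,\bar I+\delta/2]$. The resulting arcs have $|L-\bar I|<\delta/2$. By \eqref{eq:cross} with $j=E$, we have $|I-L|\le\epsilon\sqrt\E$, and so $|I-\bar I|<\delta$.

If $\mathcal J$ contains no critical point, then $\eta\geq c_1\delta$ for some $c_1>0$ independent of $\delta$. In this case \eqref{eq:small} holds for $\epsilon<c\,\delta^2$, with $c$ small.

For the last assertion, let $\rho$ be interior to the range of $\bar\theta$. Then $\bar\theta-\rho$ takes both signs and has finitely many zeros, so it changes sign at one of them. A small compact neighbourhood of this zero contains no local extremum point, and its image is a neighbourhood of $\rho$. Finitely many such images cover the given compact interval. We take for $\mathcal J$ the union of the corresponding neighbourhoods.
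\end{proof}

\begin{rem}\label{rem:notwist}
Suppose that $R$ is smooth and that $R=1$, $R'=0$, $R''=s$ at some angle $\bar\xi$. Then $(\bar\xi,0)$ is a fixed point of $\F$. There \eqref{eq:cross} linearizes to $d\phi=d\xi$ and $dI=dL\pm sP_j(1,0)\,d\xi$. Composing the factors gives
\[
\frac{\partial\xi_1}{\partial I_0}(\bar\xi,0)=f'(0)+g'(0)+s\,\big(P_I(1,0)-P_E(1,0)\big)f'(0)g'(0).
\]
Now take $R=1+N^{-3/2}\sin^2(N\xi)\cos(N\xi)$. Then $\|R-1\|_{C^1}=O(N^{-1/2})$, while $s=2\sqrt N$ at $\bar\xi=0$ and $s=-2\sqrt N$ at $\bar\xi=\pi/N$. For large $N$ the twist takes both signs on the circle $I=0$, whatever the physical parameters are. Theorem \ref{thm:C1} still applies.
\end{rem}

\section{Arbitrary star-shaped domains at high energy}\label{sec:high}

In this section $R,h,\mu,\omega$ are fixed, and constants may depend on them.

\subsection{Aubry--Mather sets}

\begin{proof}[Proof of Theorem \ref{thm:high}]
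Take $\Lambda=2$. For large $\E$ we have $P_E(r,2)\geq\sqrt\E/2$ on $[r_-,r_+]$. So $M=O(\E^{-1/2})$, and $2$ is a transversality level. Since $V_I-V_E$ does not depend on $\E$,
\[
P_I-P_E=\frac{V_I-V_E}{P_I+P_E}=O(\E^{-1/2}).
\]
By the formula in \S\ref{sec:circle}, $f'=O(\E^{-1/2})$ on $[-2,2]$. By \eqref{eq:fg}, $f=O(\E^{-1/2})$ and $g=-\pi+O(\E^{-1/2})$ on $[1,2]$. Hence there is $C_0>0$ such that, for large $\E$,
\[
\max\Big\{\kappa,\ \nu,\ \max_{[1,2]}|\bar\theta+\pi|\Big\}\le C_0/\sqrt\E.
\]
Let $\eta=16\pi C_0/\sqrt\E$. Then $\ell\le\kappa+1/2<1$ for large $\E$. As $\bar\theta$ is odd, Theorem \ref{thm:criterion} applies to the intervals $[-2,-1]$ and $[1,2]$ whenever $|\rho|\le\pi-(16\pi+2)C_0/\sqrt\E$.
\end{proof}

\subsection{Invariant curves}
For momenta of order $\sqrt\E$ the map is close to a half turn. We shall see that its square is approximated by a Hamiltonian flow, in which the Keplerian center contributes a logarithmic term. At small rescaled momenta this term dominates the contribution of the interface.

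\begin{proof}[Proof of Theorem \ref{thm:KAM}]
\emph{Rescaling.} Put $t=1/\E$ and $y=L/\sqrt\E$. Fix $y_*\in(0,r_-/2]$ with $4y_*\|R'\|_\infty\le r_-^2$, and let $\Lambda=y_*\sqrt\E$. For small $t$ we have $P_E(r,\Lambda)\geq\sqrt\E/2$ on $[r_-,r_+]$. So $M\le2y_*/r_-^2$ and $\Lambda$ is a transversality level. Choose an odd truncation equal to the identity on $[-\Lambda/2,\Lambda/2]$, and let $G$ be the map \eqref{eq:G}. Since $\kappa/\sqrt\E=O(t)$, the truncation has no effect on the strip $\mathcal S=\{|y|\le y_*/4\}$.

In the variable $y$, and with $I$ rescaled in the same way, equations \eqref{eq:Psi} hold with
\[
w_j(\xi,y;t)=\int_1^{R(\xi)}\sqrt{1+t\,v_j(r)-y^2/r^2}\;dr,
\]
where $v_E=-\omega^2r^2/2$ and $v_I=h+\mu/r$. These functions are smooth in all variables up to $t=0$, where they have a common value $w$. Write $w_I-w_E=t\,k(\xi,y)+O(t^2)$. Below, remainders are meant in every $C^l$ norm on compact subsets of $\mathcal S\cap\{y>0\}$. We write $X_K=(-\partial_yK,\partial_\phi K)$.

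\emph{The refractions.} As $|w_{\xi y}|\le1/2$, the implicit function theorem shows that $Q^\pm$ is smooth in $(\phi,y,t)$. It is the identity at $t=0$. Subtracting the equations \eqref{eq:Psi} for $j=E$ and $j=I$ gives
\begin{align*}
(1\pm w_{\xi y})(y_E-y_I)&=\pm t\,k_\xi+O(t^2),\\
\phi_E-\phi_I&=\pm w_{yy}\,(y_E-y_I)\mp t\,k_y+O(t^2).
\end{align*}
Define $K^\pm\in C^\infty(\mathcal S)$ by $K^\pm(\xi\pm w_y(\xi,y),y)=k(\xi,y)$. Then $k_\xi=(1\pm w_{\xi y})K^\pm_\phi$ and $k_y=K^\pm_y\pm w_{yy}K^\pm_\phi$. Therefore
\begin{equation}\label{eq:Qexp}
Q^+=\id+tX_{K^+}+O(t^2),\qquad(Q^-)^{-1}=\id+tX_{K^-}+O(t^2).
\end{equation}

\emph{The shifts.} For $y>0$, formulae \eqref{eq:fg} become
\begin{align*}
f&=\arg\Big(1-2y^2+2iy\sqrt{1-y^2-t\omega^2/2}\Big),\\
g&=-2\arg\Big(t\mu-2y^2+2iy\sqrt{1-y^2+t(h+\mu)}\Big).
\end{align*}
At $t=0$ they equal $2\arcsin y$ and $g_0(y)=-\pi-2\arcsin y$. Differentiating in $t$, we find
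\begin{equation}\label{eq:thetaexp}
\bar\theta=-\pi+t\,\theta_1(y)+O(t^2),\qquad\theta_1(y)=\frac{\mu+hy^2-\frac12\omega^2y^2(1-2y^2)}{y\sqrt{1-y^2}}.
\end{equation}
Let $K^0$ be a primitive of $-\theta_1$. Both $K^0+\mu\log y$ and $g_0$ extend smoothly to all of $\mathcal S$.

\emph{The second iterate.} Write $G=(Q^-)^{-1}\circ S_{\bar\theta}\circ(S_g^{-1}Q^+S_g)$. An area- and orientation-preserving map $S$ pulls $X_K$ back to $X_{K\circ S}$. So \eqref{eq:Qexp} and \eqref{eq:thetaexp} give
\[
G=S_{-\pi}\circ(\id+tX_K)+O(t^2),\qquad K=K^-\circ S_{-\pi}+K^0+K^+\circ S_{g_0}.
\]
As $S_{-\pi}^2$ is the identity on the cylinder,
\[
G^2=\id+tX_{\mathcal H}+O(t^2),\qquad\mathcal H=K+K\circ S_{-\pi}=-2\mu\log y+\mathcal H_1,
\]
where $\mathcal H_1$ is smooth on all of $\mathcal S$.

Thus $\mathcal H=-2\mu\log\mathcal N$, where $\mathcal N=y\,e^{-\mathcal H_1/2\mu}$ is smooth and $\partial_y\mathcal N>0$ near $y=0$. For small $|s|$, the level $\mathcal N=s$ is a graph $y=\psi(\phi,s)$, with $\psi$ smooth, $\psi(\cdot,0)=0$ and $\partial_s\psi>0$. The action $J(s)=\frac1{2\pi}\int_\T\psi(\phi,s)\,d\phi$ has a smooth inverse $s(J)$, with $s(0)=0$ and $s'(0)>0$. The generating function $\int_0^\phi\psi(x,s(J))\,dx$ defines action-angle variables $(\vartheta,J)$, independent of $t$. In them $\mathcal H=-2\mu\log s(J)$, and
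\[
G^2(\vartheta,J)=(\vartheta+t\alpha(J),\ J)+O(t^2),\qquad\alpha(J)=2\mu\frac{s'(J)}{s(J)}.
\]
The function $\alpha(J)-2\mu/J$ is smooth at $0$. So we can fix $J_0>0$ such that $\alpha'<0$ on $[J_0,2J_0]$, and the corresponding annulus lies in the interior of $\mathcal S$.

\emph{The curves.} For each $n$, the numbers $\beta\in\alpha([J_0,2J_0])$ violating \eqref{eq:dioph} lie in $O(n)$ intervals of length $2\sigma n^{-5/2}$, uniformly in $t,\sigma\le1$. Their total measure is $O(\sigma)$. So we can fix $\sigma$ such that, for every $t$, the numbers $\beta$ allowed in Theorem \ref{thm:moser} form a set of positive measure. By Remark \ref{rem:intersection}, that theorem applies to $G^2$ for all small $t$. It gives uncountably many curves $\Gamma$, with distinct rotation numbers, on which $G^2$ is minimal. In particular they are disjoint.

The curve $G(\Gamma)$ is also a minimal set of $G^2$, and it meets $\Gamma$ by Remark \ref{rem:intersection}. Hence $G(\Gamma)=\Gamma$. The restriction of $G$ to $\Gamma$ is a minimal circle homeomorphism, so it is conjugate to an irrational rotation.

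The reflection $z\mapsto\bar z$ changes the sign of $L$. Applying the above to $R(-\xi)$, we obtain invariant curves in $\mathcal S\cap\{y<0\}$ as well. One curve on each side bounds a $G$-invariant annulus in $\mathcal S$, which contains $\{|y|\le c\}$ for some $c>0$ independent of $t$. The inner arcs in the statement correspond to points of this last strip. Proposition \ref{prop:G} transfers the curves and the annulus to $\F$, by a map which is now a smooth diffeomorphism.
\end{proof}

\end{document}
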